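\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{NP-Hardness for the Antiferromagnetic $O(N)$ Model on Bounded Degree Graphs beyond the Tree Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For antiferromagnetic systems with two spins, approximating the partition function on graphs of maximum degree $\Delta$ becomes NP-hard at a phase transition of the $\Delta$-regular tree. We prove hardness beyond the corresponding transition for the standard models with a continuous symmetry: the XY model, the classical Heisenberg model, and every $O(N)$ model. The result holds for all $N\ge2$ and $\Delta\ge3$, even for approximation within an exponential factor. Its proof rests on one property of a gadget, which we call having magnetized terminals. We establish this property without a second moment argument and without identifying the phases of the model. We also give an FPTAS up to a factor $1-O(\Delta^{-1/2})$ of the tree threshold. Together, the results locate the computational transition at inverse temperature $(1+o(1))N/\Delta$.
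\end{abstract}

\section{Introduction}

The complexity of approximating a partition function is often decided by a phase transition on a tree. The clearest case is that of antiferromagnetic 2-spin systems on graphs of maximum degree $\Delta$. Inside the appropriate uniqueness region there is a fully polynomial-time approximation scheme (FPTAS) \cite{Wei06,SST14,LLY13}. In the non-uniqueness region of the $\Delta$-regular tree, approximation is NP-hard \cite{Sly10,SS14,GSV16}. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV15} extended the hardness side to a class of systems with more spins, including colorings and the Potts model with an even number of colors.

These theorems concern finite sets of spins. Many of the basic models of magnetism have continuous spins instead, and it is natural to ask where their computational transition lies. In this paper we study the \emph{$O(N)$ model}. Let $\Sph$ be the unit sphere in $\R^N$, and let $ds$ be the uniform probability measure on it. A configuration on a graph $G=(V,E)$ assigns a spin $s_v\in\Sph$ to each vertex. The partition function at inverse temperature $\beta$ is
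\begin{equation}\label{eq:Z}
Z_G(\beta)=\int \exp\Big(-\beta\sum_{uv\in E}s_u\cdot s_v\Big)\prod_{v\in V}ds_v .
\end{equation}
The Gibbs distribution has density proportional to the integrand. We take $\beta>0$, so that \eqref{eq:Z} is the \emph{antiferromagnetic} model; the \emph{ferromagnetic} model has partition function $Z_G(-\beta)$. The case $N=1$ is the Ising model, $N=2$ is the \emph{XY model}, and $N=3$ is the \emph{classical Heisenberg model}. From now on $N\ge 2$.

The correlation across a single ferromagnetic edge is
\[
\lambda=\lambda(N,\beta)=\frac{\int (s\cdot t)\,e^{\beta s\cdot t}\,dt}{\int e^{\beta s\cdot t}\,dt}=\frac{I_{N/2}(\beta)}{I_{N/2-1}(\beta)},
\]
where $I_\nu$ is the modified Bessel function. It increases from $0$ to $1$ with $\beta$. The \emph{tree threshold} $\beta_c(N,\Delta)$ is the solution of
\[
(\Delta-1)\,\lambda(N,\beta)=1 .
\]
Pemantle and Steif \cite{PS99} showed that this is the critical point for robust phase transition on the $\Delta$-regular tree, and they conjectured that it is also the uniqueness threshold. Since $\lambda=\beta/N+O(\beta^3)$, we have $\beta_c=N/(\Delta-1)+O(\Delta^{-3})$ for fixed $N$.

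Earlier work covers the two ends of the temperature range. At high temperature, a theorem of Bauerschmidt and Bodineau \cite{BB19} gives a logarithmic Sobolev inequality for $\beta<N/(2\Delta)$. At zero temperature the problem is a rank-constrained version of {\sc Max-Cut}. It is NP-hard for $N=3$ by work of Kallaugher et al.~\cite{KPTWY25}, and APX-hard for every $N$ by work of Piddock \cite{Pid25}. Such results give hardness of \eqref{eq:Z} only when $\beta$ and $\Delta$ exceed unspecified constants. We know of no earlier hardness result that reaches a phase transition of the model.

The reductions for finite spins follow Sly \cite{Sly10}. They use a random bipartite graph as a gadget. One shows that it has finitely many phases, and that some designated vertices, its terminals, are nearly independent given the phase. The general theorem of \cite{GSV15} assumes, in particular, that the phases are nondegenerate maxima of a first moment exponent. This cannot hold for the $O(N)$ model, because rotating an ordered phase produces a continuum of others. The monotonicity on which Sly and Sun \cite{SS14} rely is not available either.

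We ask much less of the gadget. We say that the parameters \emph{support magnetized terminals} if there are bipartite graphs with arbitrarily many vertices of spare degree whose average spin is, in mean square, bounded away from zero. The formal definition is in Section~\ref{sec:def}. Our main technical theorem says that this is enough.

\begin{theorem}\label{thm:general}
Suppose that $(N,\beta,\Delta)$ supports magnetized terminals. Then there is $c>0$ such that approximating $Z_G(\beta)$ within a factor $e^{cn}$ is NP-hard on triangle-free $n$-vertex graphs of maximum degree at most $\Delta$.
\end{theorem}

The reduction joins copies of the gadget by many long paths. A long path transmits almost nothing except the first spherical harmonic. As a result, two gadgets interact essentially through the inner product of their average spins, whatever their phases may be. The parity of the paths sets the sign of this interaction.

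We obtain the gadget by contradiction. Build a random regular bipartite graph one edge at a time. If the vertices still waiting for an edge were never magnetized, then each new edge would multiply the partition function by no more than roughly its paramagnetic value. This step needs a correlation inequality (Lemma~\ref{lem:corr}), which says that two spins with small linear correlation are almost independent. Beyond the tree threshold, however, the first moment of the partition function is exponentially larger than the paramagnetic value (Lemma~\ref{lem:first}). So some graph along the way is a gadget (Lemma~\ref{lem:gadget}). Combining this with Theorem~\ref{thm:general} gives our main result.

\begin{theorem}\label{thm:main}
For all $N\ge2$, $\Delta\ge3$ and $\beta>\beta_c(N,\Delta)$, there is $c>0$ such that approximating $Z_G(\beta)$ within a factor $e^{cn}$ is NP-hard on triangle-free $n$-vertex graphs of maximum degree at most $\Delta$.
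\end{theorem}

The reduction is deterministic. It excludes an FPTAS unless $\mathrm{P}=\mathrm{NP}$, and a randomized scheme (FPRAS) unless $\mathrm{RP}=\mathrm{NP}$. The next theorem shows that the threshold is asymptotically the right one. For the Ising model, a result of this kind was proved by Patel, Regts and Stam \cite{PRS24}.

\begin{theorem}\label{thm:alg}
Let $\Delta>4N$, and let $\beta$ be a rational number with $|\beta|\le\frac N\Delta\big(1-2\sqrt{N/\Delta}\big)$. Then there is an FPTAS for $Z_G(\beta)$ on graphs of maximum degree at most $\Delta$.
\end{theorem}

We therefore have the following picture at large degree.

\begin{corollary}\label{cor:threshold}
For all $N\ge2$ and $\eps>0$ there is $\Delta_0$ such that the following holds for the antiferromagnetic $O(N)$ model on graphs of maximum degree at most $\Delta$, for every $\Delta\ge\Delta_0$.
\begin{enumerate}
\item If $\beta$ is rational and $\beta\le(1-\eps)N/\Delta$, the partition function has an FPTAS.
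\item If $\beta\ge(1+\eps)N/\Delta$, it is NP-hard to approximate within some exponential factor.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} is also explicit at small degree. For instance, $\lambda(3,\beta)=\coth\beta-1/\beta$, and solving $\lambda=1/2$ for $N=2$ and $N=3$ gives the next statement.

\begin{corollary}
On graphs of maximum degree $3$, approximating the partition function is NP-hard for the antiferromagnetic XY model when $\beta\ge1.17$, and for the antiferromagnetic Heisenberg model when $\beta\ge1.80$.
\end{corollary}

Our two bounds do not meet for a fixed $\Delta$. Whether there is an approximation scheme for every $\beta<\beta_c(N,\Delta)$ remains open.

Section~\ref{sec:prelim} defines the computational problems and recalls facts about spherical harmonics. Section~\ref{sec:def} defines magnetized terminals and states the lemmas about them. Theorem~\ref{thm:general} is proved in Section~\ref{sec:reduction}, and the lemmas in Sections~\ref{sec:corr} and~\ref{sec:gadget}. Section~\ref{sec:alg} contains the algorithm.

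\section{Gap Problems and Spherical Harmonics}\label{sec:prelim}

Graphs are simple unless we call them multigraphs, and multigraphs have no loops. The hardness statements above refer to the following promise problem.

\medskip
\noindent{\bf Name.} {\sc Gap-$O(N)$}$(\beta,\Delta,c)$.\\
{\bf Instance.} A triangle-free graph $G$ with $n$ vertices and maximum degree at most $\Delta$, and a rational $\theta$.\\
{\bf Output.} Yes if $\log Z_G(\beta)\ge\theta+cn$, and no if $\log Z_G(\beta)\le\theta-cn$.
\medskip

We reach it through a zero-temperature problem. A \emph{signed multigraph} $F$ has a sign $J_e\in\{+1,-1\}$ on each edge. Put
\[
\OPT(F)=\max_{x\colon V(F)\to\Sph}\ \sum_{e=uv\in E(F)}J_e\,x_u\cdot x_v .
\]

\noindent{\bf Name.} {\sc Gap-Vector}$(N,d,\delta)$.\\
{\bf Instance.} A signed multigraph $F$ with all degrees between $1$ and $d$, and a rational $\theta$.\\
{\bf Output.} Yes if $\OPT(F)\ge\theta$, and no if $\OPT(F)\le\theta-\delta|E(F)|$.
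\medskip

Our source of hardness is {\sc Max-Cut}. Write $\mc(H)$ for the size of a maximum cut of $H$. There is $\delta_0>0$ such that, given a $3$-regular graph $H$ and an integer $k$, it is NP-hard to distinguish $\mc(H)\ge k$ from $\mc(H)\le k-\delta_0|E(H)|$ \cite{AK00,BK99}.

The parameters $N,\beta,\Delta$ are fixed throughout. A reduction may therefore contain a fixed graph, and rational approximations of finitely many real constants, that depend only on them.

We use the following standard facts; see, for example, \cite{DX13}. Let $d_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. Let $P_\ell$ be the corresponding Gegenbauer polynomial, normalized by $P_\ell(1)=1$. Then $|P_\ell|\le1$ on $[-1,1]$, $P_0=1$, $P_1(x)=x$ and $d_1=N$. The kernel $d_\ell P_\ell(s\cdot t)$ is the orthogonal projection onto the harmonics of degree $\ell$. Put
\[
z=\int e^{\beta s\cdot t}\,dt,\qquad B(s,t)=e^{\beta s\cdot t}/z,\qquad b=\max B=e^\beta/z\ge1 .
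\]
The Funk--Hecke formula gives
\begin{equation}\label{eq:expansion}
B(s,t)=\sum_{\ell\ge0}\lambda_\ell\, d_\ell\, P_\ell(s\cdot t),\qquad
\lambda_\ell=\frac{I_{\ell+N/2-1}(\beta)}{I_{N/2-1}(\beta)},
\end{equation}
where $1=\lambda_0>\lambda_1=\lambda>\lambda_2>\dots>0$ and $\sum_\ell\lambda_\ell d_\ell=b$.

Consider an antiferromagnetic path with $L$ edges and end spins $s,t$. Integrating out its interior gives the weight $z^LQ_L(s,t)$, where $Q_L(s,t)=\sum_\ell(-1)^{\ell L}\lambda_\ell^Ld_\ell P_\ell(s\cdot t)$. The terms with $\ell\ge2$ contribute at most $b\lambda_2^{L-1}$ in absolute value. Hence, uniformly in $s$ and $t$,
\begin{equation}\label{eq:path}
\log Q_L(s,t)=(-1)^LN\lambda^L\,s\cdot t+o(\lambda^L)\qquad\text{as }L\to\infty .
\end{equation}

\section{The Gadget and Its Key Property}\label{sec:def}

A \emph{gadget} is a pair $(X,T)$ of the following kind. The graph $X$ is bipartite and has maximum degree at most $\Delta$. The set $T$ is a nonempty set of vertices on one side of $X$, each of degree at most $\Delta-1$. We call them the \emph{terminals}. The \emph{magnetization} of a configuration is the vector
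\[
m_T=\frac1{|T|}\sum_{v\in T}s_v .
\]
Negating the spins on the other side of $X$ exchanges the ferromagnetic and antiferromagnetic models and leaves $m_T$ unchanged. So $m_T$ has the same law in both. This law is invariant under orthogonal transformations of $\R^N$. We write $\av{\cdot}_X$ for expectation in the \emph{ferromagnetic} model on $X$.

\begin{definition}\label{def:mag}
The tuple $(N,\beta,\Delta)$ {\bf supports magnetized terminals} if there is $c_0>0$ such that, for every $k$, some gadget $(X,T)$ has $|T|\ge k$ and $\av{|m_T|^2}_X\ge c_0$.
\end{definition}

The definition does not bound the size of $X$ or require that $X$ can be found efficiently. It also says nothing about independence of the terminals. The following lemma and Theorem~\ref{thm:general} together prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:gadget}
If $\Delta\ge3$ and $(\Delta-1)\lambda>1$, then $(N,\beta,\Delta)$ supports magnetized terminals.
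\end{lemma}

Lemma~\ref{lem:gadget} comes from comparing two estimates of the normalized ferromagnetic partition function
\[
Y(X)=\int\prod_{uv\in E(X)}B(s_u,s_v)\prod_v ds_v .
\]
Adding an edge $uv$ to $X$ multiplies $Y(X)$ by $\av{B(s_u,s_v)}_X$. The first estimate bounds this factor in terms of the linear correlation alone.

\begin{lemma}\label{lem:corr}
For every $\eta>0$ there is $C=C(N,\beta,\eta)$ such that, for every graph $X$ and all distinct vertices $u,v$,
\[
\av{s_u\cdot s_v}_X\ge0\qquad\text{and}\qquad \av{B(s_u,s_v)}_X\le1+\eta+C\av{s_u\cdot s_v}_X .
\]
\end{lemma}

For the second estimate, take $\Delta$ independent uniformly random perfect matchings between two sets of $n$ vertices. Let $X_n^*$ be their union as a multigraph, and let $X_n$ be the graph obtained by keeping one copy of each edge.

\begin{lemma}\label{lem:first}
If $(\Delta-1)\lambda>1$, then there is $\delta_1>0$ such that $\E\,Y(X_n)\ge e^{\delta_1n}$ for all sufficiently large $n$.
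\end{lemma}

\section{The Reduction}\label{sec:reduction}

This section proves Theorem~\ref{thm:general}. We first show that {\sc Gap-Vector} is hard, and then simulate it at inverse temperature $\beta$.

\subsection{A Zero-Temperature Problem}

A stronger result, with all signs negative, is due to Piddock \cite{Pid25}. Allowing both signs permits a short proof, which we include. It uses the hyperplane rounding of Goemans and Williamson \cite{GW95}.

\begin{lemma}\label{lem:vector}
For every $N\ge2$ there are $d$ and $\delta>0$ such that {\sc Gap-Vector}$(N,d,\delta)$ is NP-hard.
\end{lemma}

\begin{proof}
An \emph{orthogonality test} on two vertices with vectors $x,y$ consists of two new vertices, with vectors $p,q$, and four edges that contribute
\[
x\cdot p+y\cdot p+x\cdot q-y\cdot q .
\]
The maximum over $p,q$ is $|x+y|+|x-y|$. This is at most $2\sqrt2$, with equality exactly when $x\perp y$.

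Let $H$ be a $3$-regular graph. We form $F$ from $H$ by giving each edge the sign $-1$ and making the following additions for each edge $uv$. Add $N-1$ new vertices. Put an orthogonality test on each pair of them, and on each pair formed by one of them and one of $u,v$. This makes $a=\binom{N-1}{2}+2(N-1)$ tests. Give every edge in these tests multiplicity $K$, a constant chosen below.

Let $\Pi\ge0$ be $2\sqrt2a$ minus the contribution of the $a$ tests, each edge counted once. If $\Pi=0$, then $x_u$ and $x_v$ are both orthogonal to the same $N-1$ orthonormal vectors, so $x_u=\pm x_v$. Conversely, if $x_u=\pm x_v$, the new vectors can be chosen to make $\Pi=0$.

For a standard Gaussian vector $g$, put
\[
h(x,y)=\E\big[-\operatorname{sgn}(g\cdot x)\operatorname{sgn}(g\cdot y)\big]=\tfrac2\pi\arccos(x\cdot y)-1 .
\]
This function is continuous, and it equals $-x\cdot y$ when $x=\pm y$. So $\Pi$ is positive on the compact set of assignments with $-x_u\cdot x_v\ge h(x_u,x_v)+\delta_0/2$. We can therefore choose $K$ such that every assignment satisfies
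\[
-x_u\cdot x_v-K\Pi\le h(x_u,x_v)+\delta_0/2 .
\]
Sum this over the edges of $H$. For each $g$ the signs of $g\cdot x_v$ define a cut, so the sum of the $h(x_u,x_v)$ is at most $2\,\mc(H)-|E(H)|$. In the other direction, a maximum cut gives an assignment with all $x_v$, $v\in V(H)$, equal up to sign, and with every $\Pi$ equal to zero. Hence
\[
0\le\OPT(F)-\Big(2\,\mc(H)+(2\sqrt2aK-1)|E(H)|\Big)\le\tfrac12\delta_0|E(H)| .
\]
The two cases of the {\sc Max-Cut} promise thus give values of $\OPT(F)$ separated by at least $\frac32\delta_0|E(H)|$. The degrees of $F$ are bounded, and $|E(F)|=(4aK+1)|E(H)|$. After rounding the threshold to a rational, we may take $\delta=\delta_0/(4aK+1)$.
\end{proof}

\subsection{Simulating Unit Vectors by Gadgets}

Write $E_+(F)$ and $E_-(F)$ for the sets of positive and negative edges of $F$.

\begin{lemma}\label{lem:simulate}
Suppose that $(N,\beta,\Delta)$ supports magnetized terminals. Then there is $r\in(0,1]$ with the following property. For every $d$ and every $\eta\in(0,1)$ there are constants $\Lambda>0$ and $a_0,a_+,a_-$, and a polynomial-time algorithm, as follows. Given a signed multigraph $F$ with all degrees between $1$ and $d$, the algorithm outputs a triangle-free graph $G$ with maximum degree at most $\Delta$ and $O(|E(F)|)$ vertices such that
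\[
\Big|\log Z_G(\beta)-a_0|V(F)|-a_+|E_+(F)|-a_-|E_-(F)|-\Lambda r^2\,\OPT(F)\Big|\le5\eta\Lambda|E(F)| .
\]
\end{lemma}

\begin{proof}
Take gadgets $(X_j,T_j)$ as in Definition~\ref{def:mag} with $|T_j|\to\infty$. Let $\pi_j$ be the law of the magnetization of the $j$th gadget. These are measures on the closed unit ball, so after passing to a subsequence they converge weakly to a measure $\pi$. It is orthogonally invariant and has second moment at least $c_0$. Let $r$ be the largest norm of a point in its support. Then $0<r\le1$, and the support contains the whole sphere of radius $r$.

\medskip\noindent{\bf Choice of constants.}
We choose $\kappa$, $\Lambda$, $L$ and the gadget, in that order.

Let $2\kappa>0$ be the $\pi$-measure of an open ball of radius $\eta$ centered at a point of norm $r$. Choose $\Lambda$ with $\eta\Lambda\ge2\log(2/\kappa)$.

For an even integer $L\ge2$, put $L_+=L$ and $L_-=L+1$, and for $\sigma\in\{+,-\}$ put
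\[
M_\sigma=\big\lfloor\Lambda/(N\lambda^{L_\sigma})\big\rfloor .
\]
Then $M_-\ge M_+\to\infty$ as $L\to\infty$. By \eqref{eq:path} we can take $L$ so large that, for both signs $\sigma$ and all $s_i,t_i\in\Sph$,
\begin{equation}\label{eq:linear}
\bigg|\sum_{i=1}^{M_\sigma}\log Q_{L_\sigma}(s_i,t_i)-\frac{\sigma\Lambda}{M_\sigma}\sum_{i=1}^{M_\sigma}s_i\cdot t_i\bigg|\le\eta\Lambda ,
\end{equation}
and also
\begin{equation}\label{eq:Mlarge}
4d^2M_+^{-1/2}\,e^{4d\Lambda}\le\eta .
\end{equation}

Finally, take $(X,T)=(X_j,T_j)$ with $j$ so large that $|T|>(2dM_-)^2$ and
\begin{equation}\label{eq:pi}
\pi_j\{m:|m|\ge r+\eta\}\le e^{-d\Lambda},\qquad
\pi_j\{m:|m-y|<\eta\}\ge\kappa\quad\text{whenever }|y|=r .
\end{equation}
This is possible by weak convergence. The second probability does not depend on $y$, by invariance.

\medskip\noindent{\bf Choice of terminals.}
We select $d$ \emph{outgoing} lists and $d$ \emph{incoming} lists, each of $M_-$ terminals. Consider an outgoing list $(p_i)$, an incoming list $(q_i)$ and a sign $\sigma$. For two configurations $s,s'$ on $X$ with magnetizations $m,m'$, put
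\[
D=\frac1{M_\sigma}\sum_{i=1}^{M_\sigma}s_{p_i}\cdot s'_{q_i}-m\cdot m' .
\]
Let $\E_0$ denote expectation when configurations on different copies of $X$ are independent samples from the antiferromagnetic Gibbs distribution.

Suppose that all entries of the lists are drawn independently and uniformly from $T$. For fixed $s,s'$, the summands in $D$ are independent, lie in $[-1,1]$, and have mean $m\cdot m'$. So the mean of $|D|$ over the lists is at most $M_+^{-1/2}$. There are $2d^2$ choices of two lists and a sign. By Markov's inequality, with probability at least $1/2$ all of them satisfy
\begin{equation}\label{eq:D}
\E_0|D|\le4d^2M_+^{-1/2}.
\end{equation}
The $2dM_-$ entries are distinct with probability greater than $1/2$. We fix lists with both properties.

\medskip\noindent{\bf The graph $G$.}
Orient the edges of $F$ arbitrarily, and take a copy of $X$ for each vertex of $F$. For an edge $e$ from $u$ to $v$ with sign $\sigma$, take an unused outgoing list $(p_i)$ in the copy of $u$ and an unused incoming list $(q_i)$ in the copy of $v$. For each $i\le M_\sigma$, join $p_i$ to $q_i$ by a new path with $L_\sigma$ edges. Each terminal gains at most one edge, so $G$ has maximum degree at most $\Delta$. It is triangle-free and has $O(|E(F)|)$ vertices.

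Let $m_v$ be the magnetization of the copy of $v$, and let $D_e$ be the quantity $D$ belonging to $e$. For $0\le\tau\le1$ define
\[
\Psi(\tau)=\log\E_0\exp\Big(\Lambda\sum_{e=uv\in E(F)}J_e\,(m_u\cdot m_v+\tau D_e)\Big).
\]
Put $a_0=\log Z_X(\beta)$ and $a_\sigma=M_\sigma L_\sigma\log z$. Integrating out the interiors of the paths and applying \eqref{eq:linear} gives
\begin{equation}\label{eq:step1}
\Big|\log Z_G(\beta)-a_0|V(F)|-a_+|E_+(F)|-a_-|E_-(F)|-\Psi(1)\Big|\le\eta\Lambda|E(F)| .
\end{equation}

\medskip\noindent{\bf Replacing terminals by magnetizations.}
We have $\Psi'(\tau)=\Lambda\sum_eJ_e\,\E_\tau D_e$, where $\E_\tau$ is expectation under the measure tilted by the exponential in $\Psi(\tau)$. Each quantity $m_u\cdot m_v+\tau D_e$ is a convex combination of two numbers in $[-1,1]$. At most $2d$ edges of $F$ meet a given pair $u,v$. So, conditionally on all other copies, the tilted law of the copies of $u$ and $v$ has density at most $e^{4d\Lambda}$ with respect to their untilted law. By \eqref{eq:D} and \eqref{eq:Mlarge}, $\E_\tau|D_e|\le\eta$. Therefore
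\begin{equation}\label{eq:step2}
|\Psi(1)-\Psi(0)|\le\eta\Lambda|E(F)| .
\end{equation}

\medskip\noindent{\bf Estimating $\Psi(0)$.}
Under $\E_0$ the vectors $m_v$ are independent with law $\pi_j$. Let $(x_v)$ attain $\OPT(F)$. By \eqref{eq:pi}, with probability at least $\kappa^{|V(F)|}$ every $m_v$ is within $\eta$ of $rx_v$. In that case $|m_u\cdot m_v-r^2x_u\cdot x_v|\le2\eta$ for every edge. Hence
\[
\Psi(0)\ge\Lambda r^2\,\OPT(F)-2\eta\Lambda|E(F)|-|V(F)|\log(1/\kappa).
\]

For the upper bound, let $\bar m_v$ be the point nearest to $m_v$ in the ball of radius $r$ about the origin. The function $\sum_eJ_e\,\bar m_u\cdot\bar m_v$ is affine in each vector separately. Its maximum over this ball is therefore attained with all vectors on the boundary, and equals $r^2\,\OPT(F)$. Call $v$ \emph{bad} if $|m_v|\ge r+\eta$. Since $|m_v-\bar m_v|\le\eta+\mathbf 1[v\text{ is bad}]$,
\[
\sum_{e=uv}J_e\,m_u\cdot m_v\le r^2\,\OPT(F)+2\eta|E(F)|+d\cdot\#\{\text{bad vertices}\}.
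\]
By \eqref{eq:pi}, $\E_0\exp(d\Lambda\mathbf 1[v\text{ is bad}])\le2$. By independence,
\[
\Psi(0)\le\Lambda r^2\,\OPT(F)+2\eta\Lambda|E(F)|+|V(F)|\log2 .
\]
Now $|V(F)|\le2|E(F)|$, so the choice of $\Lambda$ gives $|\Psi(0)-\Lambda r^2\,\OPT(F)|\le3\eta\Lambda|E(F)|$. Adding \eqref{eq:step1} and \eqref{eq:step2} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $d$ and $\delta$ from Lemma~\ref{lem:vector}, where we may assume $\delta<1$. Apply Lemma~\ref{lem:simulate} with $\eta=r^2\delta/20$. Let $(F,\theta)$ be an instance of {\sc Gap-Vector}$(N,d,\delta)$. We may assume $|\theta|\le2|E(F)|$, since otherwise the answer is immediate. Put
\[
\theta^*=a_0|V(F)|+a_+|E_+(F)|+a_-|E_-(F)|+\Lambda r^2\big(\theta-\tfrac12\delta|E(F)|\big),\qquad
\rho=\tfrac14\Lambda r^2\delta .
\]
A yes instance gives $\log Z_G(\beta)\ge\theta^*+\rho|E(F)|$, and a no instance gives $\log Z_G(\beta)\le\theta^*-\rho|E(F)|$. Fixed rational approximations of the constants determine $\theta^*$ within $\rho|E(F)|/2$. Since $G$ has $O(|E(F)|)$ vertices, this is a reduction to {\sc Gap-$O(N)$}$(\beta,\Delta,c)$ for some $c>0$. An approximation of $Z_G(\beta)$ within a factor $e^{cn/2}$ decides that problem.
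\end{proof}

\section{The Correlation Inequality}\label{sec:corr}

We prove Lemma~\ref{lem:corr} using Wolff's embedding of an Ising model in the $O(N)$ model \cite{Wol89}, together with the Edwards--Sokal coupling \cite{ES88}. The link between spin correlations and connectivity in this representation has been used before; see \cite{CC98}.

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Write $\av\cdot=\av\cdot_X$ and $\gamma=\av{s_u\cdot s_v}$. Fix $w\in\Sph$, and let $R_w$ be the reflection in the hyperplane orthogonal to $w$. For each vertex $x$ put $\alpha_x=|w\cdot s_x|$.

Condition on all the $\alpha_x$ and on the components of all spins orthogonal to $w$. The signs of the $w\cdot s_x$ then form an Ising model with no field and with couplings $\beta\alpha_x\alpha_y\ge0$. The Edwards--Sokal coupling provides a random set of edges such that, given this set, the signs are constant on its clusters and are independent and uniform on different clusters. Write $u\leftrightarrow v$ for the event that $u$ and $v$ are in the same cluster.

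By rotation invariance,
\[
\gamma/N=\av{(w\cdot s_u)(w\cdot s_v)}=\E\big[\alpha_u\alpha_v\mathbf 1[u\leftrightarrow v]\big]\ge0 .
\]
This is the first claim. Each single spin is uniformly distributed. So, with $t$ uniform on $\Sph$,
\[
\Pr(u\leftrightarrow v)\le\omega(\gamma):=\inf_{\xi>0}\Big(\frac{\gamma}{N\xi^2}+2\Pr(|t_1|\le\xi)\Big).
\]
The function $\omega$ depends only on $N$, and $\omega(\gamma)\to0$ as $\gamma\to0$.

On the complement of $u\leftrightarrow v$, reflecting the cluster of $v$ preserves the joint law. It fixes $s_u$ and replaces $s_v$ by $R_ws_v$. Since $|P_\ell|\le1$,
\begin{equation}\label{eq:reflect}
\av{P_\ell(s_u\cdot s_v)}-\av{P_\ell(s_u\cdot R_ws_v)}\le2\omega(\gamma).
\end{equation}

Now let $w$ be uniform on $\Sph$. For fixed $t$, the law of $R_wt$ is invariant under all orthogonal maps that fix $t$. The Funk--Hecke formula then gives
\[
\E_wP_\ell(s\cdot R_wt)=c_\ell\,P_\ell(s\cdot t),\qquad c_\ell=\E_wP_\ell(1-2w_1^2).
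\]
For $\ell\ge1$ we have $c_\ell<1$, because $P_\ell$ is a nonconstant polynomial bounded by $1$ on $[-1,1]$ and the law of $w_1$ has no atoms. Averaging \eqref{eq:reflect} over $w$ gives $\av{P_\ell(s_u\cdot s_v)}\le2\omega(\gamma)/(1-c_\ell)$. By \eqref{eq:expansion},
\[
\av{B(s_u,s_v)}\le1+\sum_{\ell\ge1}\lambda_\ell d_\ell\min\Big\{1,\frac{2\omega(\gamma)}{1-c_\ell}\Big\}.
\]
The sum depends on $X$ only through $\gamma$, and it tends to zero with $\gamma$ by dominated convergence. Choose $\gamma_0>0$ so that it is at most $\eta$ whenever $\gamma\le\gamma_0$. For $\gamma>\gamma_0$ we have $\av{B(s_u,s_v)}\le b\le b\gamma/\gamma_0$. So $C=b/\gamma_0$ works.
\end{proof}

\section{Magnetized Terminals beyond the Tree Threshold}\label{sec:gadget}

\subsection{The First Moment}

The first moment on random regular bipartite graphs was used for the hard-core model by Mossel, Weitz and Wormald \cite{MWW09}. The expression for it in terms of a matrix norm is from \cite{GSV15}. We need only a lower bound, which we prove directly.

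\begin{proof}[Proof of Lemma~\ref{lem:first}]
Put $p=\Delta/(\Delta-1)$, and let $\varphi(s)=1+\eps s_1$ for a small $\eps>0$. By \eqref{eq:expansion} and Taylor's theorem,
\[
\iint\varphi(s)B(s,t)\varphi(t)\,ds\,dt=1+\frac{\lambda\eps^2}{N},\qquad
\int\varphi(s)^p\,ds=1+\frac{p(p-1)\eps^2}{2N}+O(\eps^3).
\]
Consequently
\begin{equation}\label{eq:unstable}
\Delta\log\iint\varphi B\varphi-2(\Delta-1)\log\int\varphi^p
=\frac{\Delta\eps^2}{N}\Big(\lambda-\frac1{\Delta-1}\Big)+O(\eps^3).
\end{equation}
Fix $\eps$ so that this is positive.

Partition $\Sph$ into finitely many cells of positive measures $a_i$. Let $\varphi_i$ be the value of $\varphi$ at some point of cell $i$, and let $B_{ij}$ be the infimum of $B$ on the product of cells $i$ and $j$. Put $Q=\sum_{i,j}a_ia_j\varphi_iB_{ij}\varphi_j$. If the cells have small enough diameter, then \eqref{eq:unstable} and continuity give
\[
\delta_2:=\Delta\log Q-2(\Delta-1)\log\sum_ia_i\varphi_i^p>0 .
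\]

Let $g_{ij}=a_ia_j\varphi_iB_{ij}\varphi_j/Q$. This is a symmetric probability distribution on pairs of cells; let $f$ be its marginal. Round $g$ to a distribution whose entries are multiples of $1/n$. We keep only those configurations in which the numbers of spins in the cells, on the two sides, are given by the marginals of this distribution. By Stirling's formula they have measure $\exp(-2n\KL(f\|a)+o(n))$, where $\KL$ denotes relative entropy.

For such a configuration, a uniformly random matching has the prescribed number of edges between each pair of cells with probability $\exp(-n\KL(g\|f\otimes f)+o(n))$. The $\Delta$ matchings are independent, so
\[
\liminf_{n\to\infty}\frac1n\log\E\,Y(X_n^*)\ge-2\KL(f\|a)+\Delta\Big(\sum_{i,j}g_{ij}\log B_{ij}-\KL(g\|f\otimes f)\Big).
\]
Substitute $\KL(g\|f\otimes f)=\KL(g\|a\otimes a)-2\KL(f\|a)$ and the definition of $g$. The right side becomes
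\[
\Delta\log Q+2(\Delta-1)\Big(\KL(f\|a)-\sum_if_i\log\varphi_i^p\Big).
\]
By Jensen's inequality the bracket is at least $-\log\sum_ia_i\varphi_i^p$. So the lower limit is at least $\delta_2$.

It remains to remove repeated edges. Let $R$ be the number of edges deleted in passing from $X_n^*$ to $X_n$. Given the earlier matchings, a new matching repeats at least $j$ edges with probability at most $\binom nj\Delta^j(n-j)!/n!=\Delta^j/j!$. So for each fixed $\xi>0$, the probability that $R>\xi n$ decays faster than any exponential in $n$. Since $B\le b$,
\[
\E\,Y(X_n)\ge b^{-\xi n}\Big(\E\,Y(X_n^*)-b^{\Delta n}\Pr(R>\xi n)\Big).
\]
Choosing $\xi$ with $\xi\log b<\delta_2/2$ proves the lemma with $\delta_1=\delta_2/2$.
\end{proof}

\subsection{Adding One Edge at a Time}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Take $\delta_1$ from Lemma~\ref{lem:first}, and put $\eta=\delta_1/(4\Delta)$. Take $C$ from Lemma~\ref{lem:corr}, and put $c_0=\eta/C$. Suppose, for a contradiction, that for some $k$ every gadget $(X,T)$ with $|T|\ge k$ has $\av{|m_T|^2}_X<c_0$.

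We generate $X_n$ from the graph with no edges, for which $Y=1$. There are $\Delta$ rounds, one for each matching, and each round has $n$ steps. At the start of a step let $X$ be the current graph. Let $U$ and $U'$ be the sets of vertices, on the two sides, that have not yet been matched in this round. Choose $(u,v)\in U\times U'$ uniformly at random, match $u$ to $v$, and add the edge $uv$ unless it is already present.

The step multiplies $Y$ by $\av{B(s_u,s_v)}_X$ if the edge is new, and by $1$ otherwise. By Lemma~\ref{lem:corr}, in both cases the factor is at most $1+\eta+C\av{s_u\cdot s_v}_X$. Its conditional expectation, given the earlier steps, is therefore at most
\[
1+\eta+C\av{m_U\cdot m_{U'}}_X\le1+\eta+\frac C2\Big(\av{|m_U|^2}_X+\av{|m_{U'}|^2}_X\Big).
\]
The vertices of $U\cup U'$ have degree at most $\Delta-1$ in $X$, so $(X,U)$ and $(X,U')$ are gadgets. If $|U|=|U'|\ge k$, our assumption bounds the last expression by $1+2\eta$. In the remaining steps, of which there are fewer than $\Delta k$, the factor is at most $b$. Hence
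\[
\E\,Y(X_n)\le(1+2\eta)^{\Delta n}\,b^{\Delta k}\le e^{\delta_1n/2}\,b^{\Delta k}.
\]
For large $n$ this contradicts Lemma~\ref{lem:first}.
\end{proof}

\section{An Approximation Scheme below the Threshold}\label{sec:alg}

We prove Theorem~\ref{thm:alg} by the interpolation method of Barvinok \cite{Bar16} and of Patel and Regts \cite{PR17}. This requires a disk on which $Z_G$ has no zeros.

\subsection{A Zero-Free Disk}

The proof is an induction for polymer models of the kind introduced by Gruber and Kunz \cite{GK71}. We bound the polymer weights by those of a Gaussian model, a comparison familiar from the random walk representation \cite{BFS82}. The Gaussian model can be solved exactly, and its solution supplies the inequality that the induction needs.

\begin{lemma}\label{lem:zero}
Let $\Delta>4N$ and $\xi=\sqrt{N/\Delta}$. If $G$ has maximum degree at most $\Delta$, then $Z_G(\beta)\ne0$ for all complex $\beta$ with $|\beta|\le R:=\frac N\Delta(1-\xi)e^{-\xi}$.
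\end{lemma}

\begin{proof}
Put $x=(1-\xi)/\Delta$ and $g=e^{\xi/2}$, so that $R=Nx/g^2$. For $U\subseteq V(G)$ write $Z_U=Z_{G[U]}(\beta)$, with $Z_\emptyset=1$.

View a vector $k=(k_e)$ of nonnegative integers, indexed by the edges of $G$, as a multigraph. Put $|k|=\sum_ek_e$ and $k!=\prod_ek_e!$, and let
\[
w(k)=\int\prod_{e=uv}(s_u\cdot s_v)^{k_e}\prod_vds_v .
\]
For $|S|\ge2$ define
\[
\zeta(S)=\sum_k\frac{(-\beta)^{|k|}\,w(k)}{k!},
\]
where the sum is over the connected multigraphs $k$ with vertex set $S$. Expand the exponential in \eqref{eq:Z} and separate the component containing a vertex $v\in U$. This gives
\begin{equation}\label{eq:rec}
Z_U=Z_{U\setminus v}+\sum_{S}\zeta(S)\,Z_{U\setminus S},
\end{equation}
where, here and below, $S$ ranges over the sets with $v\in S\subseteq U$ and $|S|\ge2$.

Now replace the spins by independent standard Gaussian vectors $\phi_v\in\R^N$, and replace $-\beta$ by $x$. Let $\tilde w(k)$, $\tilde\zeta(S)$ and $\tilde Z_U$ be the resulting quantities. The expansion converges absolutely because $x\Delta<1$, and \eqref{eq:rec} holds for these quantities too. Expanding into monomials shows that $\tilde w(k)\ge0$.

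In polar coordinates, $\tilde w(k)=w(k)\prod_v\E|\phi_v|^{\deg_k(v)}$. Both sides vanish unless all degrees in $k$ are even. If they are all even, Jensen's inequality gives $0\le w(k)\le N^{-|k|}\tilde w(k)$. Moreover, a connected multigraph on $S$ with all degrees even has at least $|S|$ edges. Since $|\beta|/N\le x/g^2$, it follows that
\begin{equation}\label{eq:dominate}
|\zeta(S)|\le g^{-2|S|}\,\tilde\zeta(S).
\end{equation}

Let $A_U$ be the adjacency matrix of $G[U]$. Then $\tilde Z_U=\det(I-xA_U)^{-N/2}$. By Cramer's rule, and because $(A_U^\ell)_{vv}\le\Delta^{\ell-1}$,
\[
\frac{\tilde Z_U}{\tilde Z_{U\setminus v}}=\big((I-xA_U)^{-1}_{vv}\big)^{N/2}
\le\Big(1+\sum_{\ell\ge2}x^\ell\Delta^{\ell-1}\Big)^{N/2}\le\Big(1+\frac1{\xi\Delta}\Big)^{N/2}\le g .
\]
Thus $\tilde Z_{U\setminus S}\ge g^{-|S|}\tilde Z_U$. Dividing the Gaussian version of \eqref{eq:rec} by $\tilde Z_U$ gives
\begin{equation}\label{eq:GK}
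\sum_S\tilde\zeta(S)\,g^{-|S|}\le1-1/g .
\end{equation}

We now show by induction on $|U|$ that $Z_U\ne0$ and $|Z_{U\setminus v}|\le g|Z_U|$ for every $v\in U$. The induction hypothesis gives $|Z_{U\setminus S}|\le g^{|S|-1}|Z_{U\setminus v}|$. So by \eqref{eq:rec}, \eqref{eq:dominate} and \eqref{eq:GK},
\[
\Big|\frac{Z_U}{Z_{U\setminus v}}-1\Big|\le\sum_S\tilde\zeta(S)\,g^{-|S|-1}\le1-1/g .
\]
Hence $|Z_U|\ge|Z_{U\setminus v}|/g>0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Since $(1-\xi)e^{-\xi}>1-2\xi$, the given $\beta$ lies strictly inside the disk of Lemma~\ref{lem:zero}. On this disk, $\log Z_G$ has an analytic branch $\sum_{j\ge1}f_j\beta^j$ whose real part is at most $R|E|$. The Borel--Carath\'eodory inequality gives $|f_j|\le2|E|R^{1-j}$. So the first $J=O(\log(n/\eps))$ terms determine $\log Z_G(\beta)$ within $\eps$, where $n=|V(G)|$.

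To compute these terms, give each edge its own variable. The partition function factors over connected components, so only monomials with connected edge support occur in its logarithm. By inclusion--exclusion over the set of vertices of the support,
\[
f_j=\sum_{\substack{S\text{ connected}\\ |S|\le j+1}}\ \sum_{U\subseteq S}(-1)^{|S\setminus U|}\,[\beta^j]\log Z_{G[U]}(\beta).
\]
There are at most $n\,e^{O(J)}$ connected sets of size at most $J+1$, and they can be listed within the same time bound \cite{PR17}.

For $|U|\le J+1$, the first $J$ coefficients of $Z_{G[U]}$ are sums of $e^{O(J)}$ terms $\pm w(k)/k!$ with $|k|\le J$. Expanding the inner products writes $w(k)$ as a sum of $N^{|k|}$ products of moments of monomials on $\Sph$, and these moments are explicit rational numbers. The coefficients of the logarithm are then obtained by formal power series arithmetic. The total time is $n\,e^{O(J)}$, which is polynomial in $n$ and $1/\eps$.
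\end{proof}

\end{document}
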